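\documentclass[11pt]{article}

\usepackage[top=1in, left=1.25in, bottom=1in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\F}{\mathcal{F}}

\title{Graphs with girth at least $5$ and with $k$ odd hole lengths are $O(k/\log k)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For integers $\ell\geq2$ and $k\geq1$, let $\F_{\ell,k}$ consist of the graphs of girth at least $2\ell+1$ whose odd holes have at most $k$ distinct lengths. Chen conjectured that such a graph is $(k+2)$-colorable if its girth is odd. The case $k=1$ is the conjecture of Wu, Xu, and Xu, which is now a theorem. We prove that every graph in $\F_{2,k}$ is $(6k+2)$-colorable and $O(k/\log k)$-colorable. Hence there is an absolute constant $k_0$ such that Chen's conjecture holds for all $k\geq k_0$, whatever the girth. For $\ell\geq3$, we prove that every graph in $\F_{\ell,k}$ is $O_\ell(k^{1/(\ell-1)})$-colorable. It also follows that a graph with girth at least $5$ and chromatic number $\chi\geq3$ has an odd hole of length $\Omega(\chi\log\chi)$. This confirms a conjecture of Aravind et al.\ for all graphs with girth at least $5$.
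\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $\log$ is the natural logarithm. We write $\chi(G)$, $\alpha(G)$, and $g(G)$ for the chromatic number, the stability number, and the girth of $G$. An induced cycle with at least four vertices is a {\em hole}, and it is {\em odd} if its length is odd. For integers $\ell\geq2$ and $k\geq1$, let $\F_{\ell,k}$ be the family of graphs $G$ with $g(G)\geq2\ell+1$ whose odd holes have at most $k$ distinct lengths. This family is closed under taking induced subgraphs.

Gy\'arf\'as \cite{Gy92} proved that a graph whose odd cycles have $k$ distinct lengths is $(2k+2)$-colorable. Sudakov and Verstra\"ete \cite{SV08} showed that a graph with girth at least $2\ell+1$ and chromatic number $\chi\geq3$ has $\Omega(\chi^{\ell})$ odd cycle lengths. Much less is known when only induced cycles are counted. Wu, Xu, and Xu \cite{WXX22} conjectured that a graph with girth $2\ell+1\geq5$ and no longer odd hole is $3$-colorable. This was proved by Chudnovsky and Seymour \cite{CS23} for $\ell=2$, by Wu, Xu, and Xu \cite{WXX24} for $\ell=3$, by Chen \cite{Ch23} for $\ell\geq5$, and by Wang and Wu \cite{WW23} for $\ell=4$. Chen asked for the following extension to any number of lengths.

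\begin{conjecture}[\cite{Ch23}]\label{conj}
Every graph in $\F_{\ell,k}$ with girth exactly $2\ell+1$ is $(k+2)$-colorable.
\end{conjecture}

The theorem of Scott and Seymour \cite{SS18} on holes of consecutive lengths implies that the chromatic number of graphs in $\F_{2,k}$ is bounded, but the resulting function of $k$ is enormous. Small bounds were known only in special cases. Lan and Liu \cite{LL23} proved that, for $\ell\geq3$, four colors suffice when the girth is $2\ell+1$ and the odd hole lengths lie in $\{2\ell+1,2\ell+3\}$. For $\ell=2$, Chen and Xu \cite{CX25} obtained the bound $1456$ under the same hypothesis. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $C$ such that, for every $k\geq2$, every graph $G\in\F_{2,k}$ satisfies
\[\chi(G)\leq\min\{6k+2,\ Ck/\log k\}.\]
\end{theorem}

For instance, $1456$ can be replaced by $14$. For larger girth we prove an induced counterpart of the bound of Sudakov and Verstra\"ete.

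\begin{theorem}\label{girth}
For $\ell\geq3$ and $k\geq1$, every graph $G\in\F_{\ell,k}$ satisfies
\[\chi(G)\leq 512\,k^{1/(\ell-1)}+8^{\ell}\qquad\text{and}\qquad\chi(G)\leq36\sqrt k+8.\]
\end{theorem}

\begin{corollary}\label{cor1}
There is a constant $k_0$ such that Conjecture \ref{conj} holds for all $\ell\geq2$ and all $k\geq k_0$. When $\ell\geq3$, it holds for all $k\geq1400$.
\end{corollary}

We do not settle Conjecture \ref{conj} for the remaining values $k\geq2$. For these, Theorem \ref{main} proves it within a factor of $6$.

Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang, and Patel \cite{AC21} conjectured that every triangle-free graph with chromatic number $\chi\geq3$ has a hole of length $\Omega(\chi\log\chi)$. They proved this for regular graphs with girth at least $5$ and for graphs with girth at least $21$. They also found a hole of length $\Omega(\chi^{1+\lfloor(g-5)/16\rfloor})$ when the girth is $g$. Their holes need not be odd. A graph with $k$ odd hole lengths has an odd hole of length at least $2k+3$, so our theorems strengthen these results as follows.

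\begin{corollary}\label{cor2}
Let $G$ be a graph with chromatic number $\chi\geq3$. If $g(G)\geq5$, then $G$ has an odd hole of length $\Omega(\chi\log\chi)$. If $g(G)\geq2\ell+1$, then $G$ has an odd hole of length $\Omega_\ell(\chi^{\ell-1})$.
\end{corollary}

The usual random graphs of large girth show that the exponent $1/(\ell-1)$ in Theorem \ref{girth} cannot be lowered below $1/(2\ell-1)$. Moreover, $G$ has at most $\alpha(G)$ odd hole lengths, so Theorem \ref{girth} gives $|V(G)|=O_\ell(\alpha(G)^{\ell/(\ell-1)})$. This is the exponent in the Ramsey bound of Erd\H{o}s, Faudree, Rousseau, and Schelp \cite{EFRS}. Thus a better exponent in Theorem \ref{girth} would improve that bound for graphs of girth at least $2\ell+1$.

The proofs start from the path argument of Gy\'arf\'as \cite{Gy87}, run in every component as in \cite{Se16}. We split the vertices by the parity of their depth, as is done with depth-first search for cycles that need not be induced (see \cite{DKV13}). A vertex may have many neighbors on the search path, and these chords can destroy the expected odd holes. Lemma \ref{chain} overcomes this by finding a long chain of nested odd intervals, each of which closes to a hole. For girth $5$, we run seven searches, one inside another, to reduce the problem to graphs whose maximum degree is polynomial in $k$. We then color these graphs using a random process of Martinsson \cite{Ma25}.

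We expect that $4$-cycles can be allowed.

\begin{conjecture}
Every triangle-free graph with at most $k$ odd hole lengths, where $k\geq1$, is $O(k)$-colorable.
\end{conjecture}

\section{Preliminary}

The {\em length} of a path is its number of edges, and the length of an interval $I=[a,b]$ is $|I|:=b-a$. All intervals have integer ends. A set $D$ of vertices {\em dominates} a set $W$ if every vertex of $W$ has a neighbor in $D$. A graph is {\em $d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. We often use that, in a graph with girth at least $5$, two vertices have at most one common neighbor.

Let $(A_w:w\in W)$ be a family of sets of integers. We say that $w$ {\em marks} an end of an interval $[a,b]$ if $A_w$ contains that end and $A_w\cap(a,b)=\emptyset$.

\begin{lemma}\label{chain}
Let $p<q$ be integers with $q-p$ odd, and let $(A_w:w\in W)$ be a finite family of nonempty sets of integers in $(p,q)$. There are intervals
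\[[p,q]=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_n\]
of odd length such that the following hold.
\begin{itemize}
\item[(1)] Every end of every $I_j$, other than $p$ and $q$, is marked by some $w\in W$.
\item[(2)] Every $w\in W$ marks an end of some $I_j$ with $j\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $I_j=[a,b]$ has been chosen. Let $\mathcal B$ be the family of the nonempty sets of the form $A_w\cap(a,b)$. If $\mathcal B$ is empty, we stop. Otherwise we find an interval $I_{j+1}\subsetneq I_j$ of odd length that meets every member of $\mathcal B$, and whose ends other than $a,b$ are marked. This suffices. Indeed, an end shared with $I_j$ keeps its mark, which gives (1). If $A_w$ meets the interior of $I_j$ but not that of $I_{j+1}$, then $w$ marks an end of $I_{j+1}$, which gives (2).

Set $a_0:=a$. As long as every member of $\mathcal B$ has an element larger than $a_{i-1}$, let $b_i$ be minimum such that $(a_{i-1},b_i]$ meets every member of $\mathcal B$, and let $a_i$ be maximum such that $[a_i,b_i]$ meets every member of $\mathcal B$. Then $a_{i-1}<a_i\leq b_i<b$. So for some $t\geq1$, a member of $\mathcal B$ has no element larger than $a_t$. Set $b_{t+1}:=b$. The sequence
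\[a_0,\ b_1,\ a_1,\ b_2,\ \ldots,\ a_t,\ b_{t+1}\]
goes from $a$ to $b$, so two consecutive terms differ by an odd number. Let $I_{j+1}$ be the interval between them. It is a proper subinterval of $I_j$ and meets every member of $\mathcal B$.

It remains to check the marks. Let $1\leq i\leq t$. Some member of $\mathcal B$ meets $(a_{i-1},b_i]$ only in $b_i$. Hence the right ends of $[a_{i-1},b_i]$ and $[a_i,b_i]$ are marked. Some member meets $[a_i,b_i]$ only in $a_i$. Hence the left end of $[a_i,b_i]$ is marked, and $b_{i+1}>b_i$. Finally, some member $B$ misses $(a_i,b_{i+1})$; this follows from the choice of $b_{i+1}$ when $i<t$, and from the choice of $t$ when $i=t$. Since $B$ meets $[a_i,b_i]$, it contains $a_i$. So the left end of $[a_i,b_{i+1}]$ is marked. This proves Lemma \ref{chain}.
\end{proof}

\begin{lemma}\label{depth}
For every graph $G$, there are a function $h:V(G)\to\{0,1,2,\ldots\}$ and, for each vertex $z$, an induced path $Q_z=x_0x_1\ldots x_{h(z)}$ with $x_{h(z)}=z$ and $h(x_i)=i$ for all $i$, such that the following hold.
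\begin{itemize}
\item[(1)] If $h(z)=0$, then $h(u)=1$ for every neighbor $u$ of $z$.
\item[(2)] Let $R$ be a path with ends $z,w$ such that $1\leq h(w)\leq h(z)$, and $h(u)>h(z)$ for every internal vertex $u$. Then no internal vertex of $R$ has a neighbor in $Q_z-z$, and the least $i$ such that $w$ is adjacent to the vertex $x_i$ of $Q_z$ is $h(w)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Choose a vertex $x_0$, and set $h(x_0):=0$ and $Q_{x_0}:=x_0$. At stage $i\geq0$, the vertices with $h\leq i$ have been determined. Each component $D$ of the rest of the graph has been assigned a vertex $v(D)$ with $h(v(D))=i$, which is the only vertex of $Q_{v(D)}$ with a neighbor in $D$. At stage $0$, this vertex is $x_0$. For every neighbor $u$ of $v(D)$ in $D$, set $h(u):=i+1$, and obtain $Q_u$ by appending $u$ to $Q_{v(D)}$. As $D$ is connected, each component $D'$ of what remains of $D$ contains a neighbor of some such $u$. Set $v(D'):=u$, and go to stage $i+1$.

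Statement (1) is clear. For (2), let $D$ be the component containing $z$ at stage $h(z)-1$. It contains the internal vertices of $R$, and $Q_z-z=Q_{v(D)}$. Every vertex $u$ of $D$ with a neighbor in this path has $h(u)=h(z)$. This proves the first assertion. Next, let $D^*$ be the component containing $z$ at stage $h(w)-1$. It contains $R$, and $Q_{v(D^*)}=x_0\ldots x_{h(w)-1}$. By the construction, $v(D^*)$ is the only neighbor of $w$ in this path.
\end{proof}

We call $h$, together with the paths $Q_z$, a {\em depth function} of $G$, and we call $h(z)$ the {\em depth} of $z$. The {\em parity classes} are the two subgraphs induced by the vertices of even depth and by the vertices of odd depth. A {\em cap} is a path of positive length in a parity class such that each internal vertex is deeper than both ends. If its ends are $z,w$ and $h(w)\leq h(z)$, we call it a cap {\em from $z$ to $w$}. In particular, every edge of a parity class is a cap. By Lemma \ref{depth} (1), no cap contains a vertex of depth $0$. So Lemma \ref{depth} (2) applies to every cap.

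\begin{lemma}\label{cap}
Let $R$ be a cap from $z$ to $w$. Then $R$ is disjoint from $Q_z-z$. If $R$ has length at most $g(G)-3$, then $h(w)<h(z)$.
\end{lemma}

\begin{proof}
The internal vertices of $R$ are too deep to lie in $Q_z$. Assume that $w\in V(Q_z)$. By Lemma \ref{depth} (2), the neighbor of $w$ in $R$ is $z$. Since $Q_z$ is induced, $h(w)=h(z)-1$, which is impossible in a parity class. This proves the first assertion. If $h(w)=h(z)$, then the neighbor of $z$ in $Q_z$ is also adjacent to $w$. This gives a cycle with two more edges than $R$.
\end{proof}

\section{Fans of caps}

Fix a depth function of a graph $G$, and let $r\geq1$. An {\em $r$-fan} at a vertex $z$ is a set of caps from $z$ with the following properties.
\begin{itemize}
\item The caps have the same odd length, which is at most $2r+1$.
\item Their union is a tree $T$ that is an induced subgraph of $G$.
\item Any two of their ends other than $z$ are at distance at most $2r$ in $T$.
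\end{itemize}
We call the ends other than $z$ the {\em feet} of the fan. Since $T$ is a tree, distinct caps have distinct feet, and any two feet are at even distance in $T$.

\begin{lemma}\label{fan}
Let $G\in\F_{2,k}$, and let $W$ be the set of feet of an $r$-fan at $z$.
\begin{itemize}
\item[(1)] Some set of at most $2(r+1)k+1$ vertices of $Q_z-z$ dominates $W$.
\item[(2)] If no vertex of $Q_z-z$ has two neighbors in $W\cup\{z\}$, then $|W|\leq(2r+1)k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be the union of the caps, and let $s$ be their length. Write $Q_z=x_0\ldots x_q$. By Lemma \ref{cap}, $T$ is disjoint from $Q_z-z$. Discard the feet adjacent to $x_{q-1}$. In (1) they are dominated by one vertex, and in (2) there are none. For each remaining foot $w$, set
\[A_w:=\{i<q: x_iw\in E(G)\}.\]
Then $\max A_w\leq q-2$. By Lemma \ref{depth} (2), $\min A_w=h(w)-1\equiv q-1\pmod 2$. Choose $p\in\{-1,-2\}$ with $p\equiv q-1\pmod2$, and let $I_0,\ldots,I_n$ be given by Lemma \ref{chain}.

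\begin{claim}\label{holes}
For each $j\geq1$, there is $c_j\in\{2,4,\ldots,2r+2\}$ such that $G$ has a hole of length $|I_j|+c_j$. If the sets $A_w$ are pairwise disjoint and $c_j=2$, then only one foot marks an end of $I_j$.
\end{claim}

\begin{proof}[Subproof]
Write $I_j=[a,b]$ and $P:=x_a\ldots x_b$; this makes sense because $a\neq p$. Indeed, if $a=p$, then $b\neq q$, so $b$ is marked by some $w$. Then $b=\min A_w\equiv p\pmod2$, although $|I_j|$ is odd. Hence $a$ is marked by some foot $w$. There are three cases.

If some foot marks both ends of $I_j$, then it forms a hole with $P$. Set $c_j:=2$.

If $b=q$, take $P$, the cap from $z$ to $w$, and the edge $wx_a$. They form a cycle, which is induced by Lemma \ref{depth} (2). Set $c_j:=s+1$.

Otherwise $b$ is marked by a foot $w'\neq w$. Then $x_a$ is the only neighbor of $w$ in $P$, and $x_b$ is the only neighbor of $w'$ in $P$. Let $P'$ be the path of $T$ between $w$ and $w'$. It is induced and has even length $2t$, where $1\leq t\leq r$. Each internal vertex of $P'$ is either $z$ or an internal vertex of a cap. It has no neighbor in $P$, because $b\leq q-2$ and by Lemma \ref{depth} (2). So $P$ and $P'$ form a hole. Set $c_j:=2t+2\geq4$.

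When the sets $A_w$ are disjoint, only one foot marks an end in each of the first two cases. This proves \ref{holes}.
\end{proof}

The holes in \ref{holes} are odd, and the numbers $|I_j|$ are distinct. So each value of $c_j$ occurs for at most $k$ indices $j$. In particular, $n\leq(r+1)k$. By Lemma \ref{chain} (2), the vertices $x_i$ such that $i$ is a marked end of one of $I_1,\ldots,I_n$ dominate the remaining feet. This proves (1).

In (2), the sets $A_w$ are disjoint. So at most two feet mark ends of each $I_j$, and only one does when $c_j=2$. Hence $|W|\leq k+2rk$.
\end{proof}

\begin{lemma}\label{count}
Let $G\in\F_{r+1,k}$, where $r\geq1$, and let $s$ be odd with $r\leq s\leq2r$. Let $P$ be a path of length $s-r$ starting at a vertex $z$. Then at most $(2r+1)k$ caps from $z$ have length $s$ and begin with $P$.
\end{lemma}

\begin{proof}
We have $g(G)\geq2r+3$. Hence each of these caps is an induced path. Their last $r$ edges lie in the ball of radius $r$ around the last vertex of $P$, and this ball induces a tree. So the caps form an $r$-fan at $z$. Let $W$ be its set of feet. Any two vertices of $W\cup\{z\}$ are joined by a path of length at most $2r$ in the union of the caps, and this union is disjoint from $Q_z-z$. So they have no common neighbor in $Q_z-z$. Now apply Lemma \ref{fan} (2).
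\end{proof}

\begin{theorem}\label{linear}
Let $G\in\F_{2,k}$, and let $J$ be a parity class of a depth function of $G$. Adjacent vertices of $J$ have different depths, and each vertex of $J$ has at most $3k$ neighbors of smaller depth in $J$. Consequently, $J$ is $3k$-degenerate and $\chi(G)\leq6k+2$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{cap}, and the second is Lemma \ref{count} with $r=s=1$. Color each parity class greedily, in order of increasing depth, with its own $3k+1$ colors.
\end{proof}

\section{Graphs with girth at least seven}

In this section we compare two estimates for the probability that a random path is a cap. The walk we use is that of Alon, Hoory, and Linial \cite{AHL02}. The lower estimate adapts a doubling argument that Grohe et al.\ \cite{GK18} used for coloring numbers of regular graphs of large girth.

\begin{theorem}\label{walk}
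Let $r\geq2$ and $G\in\F_{r+1,k}$. Set $d:=\lfloor128k^{1/r}\rfloor+8^r$; when $r=2$, we may instead set $d:=\lfloor9\sqrt k\rfloor+2$. Then $\chi(G)\leq4d$.
\end{theorem}

\begin{proof}
Fix a depth function and a parity class $J$. It suffices to show that $\chi(J)\leq2d$. Let $U$ be the set of vertices of $J$ that have at least $d$ neighbors of smaller depth in $J$. Greedy coloring gives $\chi(J-U)\leq d$. Assume that $\chi(J[U])>d$. Then $J[U]$ has a subgraph $S$ with minimum degree at least $d$.

Let $L$ be the power of $2$ with $r\leq L<2r$. Then $2\leq L\leq2r-2$. Choose $(X_0,X_1)$ uniformly among the ordered pairs of adjacent vertices of $S$. For $1\leq i<L$, choose $X_{i+1}$ uniformly among the neighbors of $X_i$ in $S$ other than $X_{i-1}$. As $L<g(G)$, this walk is a path. A given path $y_0\ldots y_j$ of $S$ equals $X_0\ldots X_j$ with probability
\[\frac1{2|E(S)|}\prod_{i=1}^{j-1}\frac1{\deg_S(y_i)-1}.\]
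It follows that all subpaths of the same length, read in either direction, have the same distribution.

For $1\leq j\leq L$, let $p_j$ be the probability that $X_0\ldots X_j$ is a cap from $X_0$. By Lemma \ref{cap}, the two ends of a cap of length at most $2r$ have different depths. So $X_0\ldots X_j$ is a cap with probability $2p_j$. In particular, $p_1=1/2$.

\begin{claim}\label{lower}
If $2j\leq L$, then $2p_{2j}\geq p_j(dp_j-1)/(d-1)$.
\end{claim}

\begin{proof}[Subproof]
Let $x$ be a vertex of degree $\delta\geq d$ in $S$. For each edge $e$ of $S$ at $x$, let $a_e$ be the probability that the walk of length $j$ leaving $x$ along $e$ is a cap from $x$. Let $a(x)$ be the average of the numbers $a_e$. Then $\mathbb E\,a(X_j)=\mathbb E\,a(X_0)=p_j$.

Given $X_j=x$, the paths $X_j\ldots X_0$ and $X_j\ldots X_{2j}$ leave $x$ along a uniformly random ordered pair of distinct edges, and then continue independently. Write $a=a(x)$. The probability that both paths are caps from $x$ is
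\[\frac{\delta^2a^2-\sum_ea_e^2}{\delta(\delta-1)}\geq\frac{\delta a^2-a}{\delta-1}=a^2-\frac{a(1-a)}{\delta-1}\geq\frac{da^2-a}{d-1}.\]
When both are caps from $x$, the path $X_0\ldots X_{2j}$ is a cap. The last expression is convex in $a$, so \ref{lower} follows from Jensen's inequality.
\end{proof}

\begin{claim}\label{upper}
We have $p_L\leq(4r+2)k/(d-1)^r$. When $r=2$, we have $p_2\leq10k/(d(d-1))$.
\end{claim}

\begin{proof}[Subproof]
Choose $Y$ uniformly among the neighbors of $X_0$ in $J$ that have smaller depth than $X_0$. There are at least $d$ choices. If $X_0\ldots X_L$ is a cap from $X_0$, then $Y\neq X_1$. In this case $R:=YX_0\ldots X_L$ is a cap of odd length $L+1\leq2r-1$, either from $Y$ or from $X_L$.

Condition on $Y,X_0,\ldots,X_{L-r}$. Each choice of the other $r$ vertices has probability at most $(d-1)^{-r}$. By Lemma \ref{count}, at most $(2r+1)k$ choices make $R$ a cap from $Y$.

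Now condition instead on $X_L,\ldots,X_{r-1}$. Each choice of $X_{r-2},\ldots,X_0,Y$ has probability at most $d^{-1}(d-1)^{1-r}$. By Lemma \ref{count}, at most $(2r+1)k$ choices make $R$ a cap from $X_L$.

Adding the two bounds gives the first inequality. When $r=2$, we have $L=2$. In the first conditioning only $Y$ and $X_0$ are then fixed, so each choice has probability at most $1/(d(d-1))$. This gives the second inequality.
\end{proof}

First let $d=\lfloor128k^{1/r}\rfloor+8^r$. By \ref{lower}, $p_{2j}\geq p_j^2/4$ whenever $dp_j\geq2$. Since $d\geq8^r$, induction gives $p_j\geq4\cdot8^{-j}$ for every power of two $j\leq L$. So $p_L\geq4\cdot64^{-r}$. By \ref{upper},
\[(d-1)^r\leq(r+\tfrac12)64^rk\leq128^rk,\]
contrary to the choice of $d$.

Now let $r=2$ and $d=\lfloor9\sqrt k\rfloor+2$. By \ref{lower}, $p_2\geq(d-2)/(8(d-1))$. So \ref{upper} gives $d(d-2)\leq80k$. But $d(d-2)=(d-1)^2-1>81k-1\geq80k$, a contradiction.
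\end{proof}

Theorem \ref{girth} follows by taking $r=\ell-1$ and $r=2$, since $\F_{\ell,k}\subseteq\F_{3,k}$.

\section{Reducing the maximum degree}

Theorem \ref{linear} bounds the degeneracy of a parity class. This alone cannot save a logarithmic factor, since there are $d$-degenerate graphs of large girth with chromatic number $d+1$. We therefore bound the maximum degree as well.

\begin{theorem}\label{degree}
Every graph $G\in\F_{2,k}$ has a $3k$-degenerate induced subgraph $F$ with maximum degree $O(k^{14})$ such that $\chi(G)\leq512\,\chi(F)$.
\end{theorem}

\begin{proof}
Set $d:=3k$ and $G_0:=G$. For $i=1,\ldots,7$, choose a depth function $h_i$ of $G_{i-1}$, and let $G_i$ be a parity class with $\chi(G_i)\geq\chi(G_{i-1})/2$. Set $H:=G_7$. Then $\chi(G)\leq128\chi(H)$. By Theorem \ref{linear}, adjacent vertices of $G_i$ have different values of $h_i$, and each vertex of $G_i$ has at most $d$ neighbors in $G_i$ with a smaller value of $h_i$. In particular, $H$ is $d$-degenerate. An {\em $i$-cap} is a path of $H$ that is a cap with respect to $h_i$.

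\begin{claim}\label{two}
There is a number $N=O(k^7)$ with the following property. For each $z\in V(H)$ and each $i<j$, there are at most $N$ vertices $w$ such that some path of length three is both an $i$-cap and a $j$-cap from $z$ to $w$.
\end{claim}

\begin{proof}[Subproof]
Let $W$ be the set of these vertices, and fix such a path $P_w=za_wb_ww$ for each $w\in W$. Each $P_w$ is induced, as $g(G)\geq5$. Since $h_i(w)<h_i(b_w)$, each vertex equals $b_w$ for at most $d$ choices of $w$. So there is $W_1\subseteq W$ with $|W_1|\geq|W|/d$ on which the vertices $b_w$ are distinct. There is then $W_2\subseteq W_1$ with $|W_2|\geq|W_1|^{1/2}$ on which the vertices $a_w$ are either all equal or all distinct.

For $w\in W_2$, let the {\em tail} of $w$ be $\{b_w,w\}$ in the first case, and $\{a_w,b_w,w\}$ in the second. The tails are pairwise disjoint. Indeed, every $a_w$ is adjacent to $z$ and no $b_w$ is, and the vertices $a_w,b_w$ are deeper than $z$ while the vertices of $W$ are not. The union of the tails spans at most $3d|W_2|$ edges. By Tur\'an's theorem, there is $W_3\subseteq W_2$ with $|W_3|\geq|W_2|/(6d+1)$ such that no edge joins the tails of two vertices of $W_3$. The paths $P_w$ with $w\in W_3$ then form a $3$-fan at $z$, both for $h_i$ in $G_{i-1}$ and for $h_j$ in $G_{j-1}$.

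By Lemma \ref{fan} (1), $W_3$ is dominated by a set $D_i$ of at most $8k+1\leq9k$ vertices of the path $Q_z$ belonging to $h_i$. In the same way, it is dominated by a set $D_j\subseteq V(G_{j-1})$ with $|D_j|\leq9k$. Let $w\in W_3$, and choose neighbors $y\in D_i$ and $y'\in D_j$ of $w$.

Suppose that $y\in V(G_i)$. By Lemma \ref{depth} (2), $h_i(y)\geq h_i(w)-1$. As $y,w$ are adjacent vertices of the same parity class, it follows that $h_i(y)>h_i(w)$. So each such $y$ accounts for at most $d$ vertices $w$.

Suppose that $y\notin V(G_i)$. Since $y'\in V(G_{j-1})\subseteq V(G_i)$, we have $y\neq y'$. So the pair $(y,y')$ determines $w$.

Hence $|W_3|\leq9kd+81k^2=108k^2$, and $|W|\leq d\bigl((6d+1)108k^2\bigr)^2$. This proves \ref{two}.
\end{proof}

For an edge $uv$ of $H$, call $u$ a {\em lower neighbor} of $v$ if $h_i(u)<h_i(v)$ for all seven values of $i$. Let $U$ be the set of vertices of $H$ with at least two lower neighbors. For each $v\in U$, fix two of them, $f_1(v)$ and $f_2(v)$. This pair determines $v$. Let $\Gamma$ be the graph on $U$ in which two vertices are adjacent if they are lower neighbors of a common vertex.

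\begin{claim}\label{orient}
$\Gamma$ has an orientation in which every out-degree is at most $63N^2$.
\end{claim}

\begin{proof}[Subproof]
Let $uv\in E(\Gamma)$, and let $b$ be the common neighbor of $u$ and $v$. We show that for each $i$, one of the following holds, either with $(x,y)=(u,v)$ or with $(x,y)=(v,u)$.
\begin{itemize}
\item[(a)] $f_1(x)xby$ is an $i$-cap from $f_1(x)$.
\item[(b)] $f_2(x)xby$ is an $i$-cap from $f_2(x)$.
\item[(c)] Both $xbyf_1(y)$ and $xbyf_2(y)$ are $i$-caps from $x$.
\end{itemize}
The path $ubv$ is an $i$-cap of length two. So by Lemma \ref{cap} and symmetry, we may assume that $h_i(u)<h_i(v)$. If $h_i(f_t(v))\geq h_i(u)$ for some $t\in\{1,2\}$, then (a) or (b) holds with $(x,y)=(v,u)$. Otherwise (c) holds with $(x,y)=(u,v)$.

There are six possibilities and seven values of $i$. So the same statement holds, with the same $(x,y)$, for two indices $i<j$. Fix such a choice, and orient the edge from $x$ to $y$.

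Now fix $x$ and the pair $i<j$. By \ref{two}, applied to $f_1(x)$ and to $f_2(x)$, each of (a) and (b) accounts for at most $N$ out-neighbors $y$. In case (c), \ref{two} shows that $f_1(y)$ and $f_2(y)$ lie in a fixed set of size at most $N$. So (c) accounts for at most $N^2$ out-neighbors. There are $21$ pairs $i<j$, and \ref{orient} follows.
\end{proof}

For each $b\in V(H)$, we choose at most one {\em special} edge from $b$ to a lower neighbor. If $b\notin U$, then $b$ has at most one such edge, and we choose it if it exists. If $b\in U$, let $K_b$ be the set of its lower neighbors in $U$. This is a clique of $\Gamma$, so at most one vertex of $K_b$ has no out-neighbor in $K_b$. If there is such a vertex, we choose the edge from $b$ to it.

The special edges form a forest. So $V(H)$ can be partitioned into four sets, each spanning no special edge, and each either contained in $U$ or disjoint from $U$. One of them induces a graph $F$ with $\chi(F)\geq\chi(H)/4$.

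Let $x\in V(F)$, and let $b$ be a neighbor of $x$ in $F$. There are at most $7d$ choices of $b$ with $h_i(b)<h_i(x)$ for some $i$. For every other choice, $x$ is a lower neighbor of $b$. As $bx$ is not special, we have $b,x\in U$, and $x$ has an out-neighbor $y\in K_b$. The pair $x,y$ determines $b$. By \ref{orient}, $x$ has degree at most $7d+63N^2=O(k^{14})$ in $F$.
\end{proof}

\section{Coloring the reduced graph}

Let $F$ be a graph with a linear order on its vertices. Martinsson \cite{Ma25} introduced the following process. Give every vertex the weight $w_0>0$, and consider the vertices in order. If the current vertex has weight $w$, then with probability $1-e^{-w}$, put it into a set $I$ and change the weights of its later neighbors to $0$. Otherwise, multiply the weights of its later neighbors by $e^w$. The resulting set $I$ is stable. The next theorem is the case of constant initial weights and $\varepsilon=1$ of (\cite{Ma25}, Theorem 2.1).

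\begin{theorem}[\cite{Ma25}]\label{mart}
Suppose that $F$ is triangle-free, that every vertex has at most $t$ earlier neighbors, and that $w_0e^{2tw_0}\leq1$. Then every vertex belongs to $I$ with probability at least $(1-e^{-1})w_0/2$.
\end{theorem}

Brada\v{c}, Fox, Steiner, Sudakov, and Zhang \cite{BF26} proved that triangle-free $d$-degenerate graphs with polynomially many vertices are $O(d/\log d)$-colorable. We need the same conclusion when only the maximum degree is restricted, and we derive it from Theorem \ref{mart}. We use the inequalities of Chernoff and Hoeffding and the symmetric Lov\'asz Local Lemma in their standard forms (see \cite{AS16}).

\begin{lemma}\label{color}
For $d\geq2$, every triangle-free $d$-degenerate graph $F$ with maximum degree $\Delta\leq d^{15}$ satisfies $\chi(F)=O(d/\log d)$.
\end{lemma}

\begin{proof}
We may assume that $d$ is large. Set $m:=\lceil\log_2(2\Delta+2)\rceil=O(\log d)$.

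\begin{claim}\label{levels}
The vertices can be assigned nonnegative integer {\em levels} so that the levels of adjacent vertices differ by at most $m$, and each vertex has at most $8d$ neighbors whose level is at least its own.
\end{claim}

\begin{proof}[Subproof]
For $S\subseteq V(F)$, let $\Phi(S)$ be the set of vertices of $S$ with more than $8d$ neighbors in $S$. Let $N[S]$ consist of $S$ and its neighbors. Both operations preserve inclusion, and
\[|\Phi(S)|\leq|S|/4,\qquad|N[S]|\leq2^{m-1}|S|.\]
Set $S_0^t:=V(F)$ for all $t\geq0$. For $i\geq1$, set $S_i^0:=\emptyset$ and
\[S_i^{t+1}:=\Phi(S_{i-1}^t)\cup N[S_{i+m}^t].\]
Induction on $t$ shows that $S_{i+1}^t\subseteq S_i^t\subseteq S_i^{t+1}$ and $|S_i^t|\leq2^{-i}|V(F)|$. So for large $t$, the sets $S_i:=S_i^t$ do not depend on $t$, and only finitely many are nonempty. Let the level of $v$ be the largest $i$ with $v\in S_i$. The required properties follow from $N[S_{i+m}]\subseteq S_i$ and $\Phi(S_i)\subseteq S_{i+1}$.
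\end{proof}

Group the levels into blocks of $m$ consecutive levels. No edge joins two blocks that are distinct and not consecutive. By using two palettes alternately, we may therefore assume that $F$ has at most $m$ levels. An {\em upper neighbor} of $v$ is a neighbor whose level is at least that of $v$.

\begin{claim}\label{halve}
Let $\sqrt d\leq D\leq8d$, and let $X\subseteq V(F)$. Suppose that each vertex of $X$ has at most $D$ upper neighbors in $X$. Then some subset of $X$ can be properly colored with $O(D/\log d)$ colors so that each vertex of $X$ has at most $D/2$ uncolored upper neighbors in $X$.
\end{claim}

\begin{proof}[Subproof]
Set $s:=\lceil D^{3/4}\rceil$ and $t:=\lfloor2D^{1/4}\rfloor$. Put each vertex of $X$ into one of $s$ parts, independently and uniformly. By Chernoff's inequality, a given vertex has more than $t$ upper neighbors in some part with probability at most $s\exp(-D^{1/4}/3)$. This event is independent of the corresponding events for all vertices at distance more than two. By the Local Lemma, we can fix a partition in which each vertex of $X$ has at most $t$ upper neighbors in each part.

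Within a part, each level induces a graph of maximum degree at most $t$, and so splits into $t+1$ stable sets. Order the part by decreasing level, keeping each of these stable sets consecutive. Every vertex then has at most $t$ earlier neighbors in its part. Moreover, every path that increases in this order has at most $\rho:=m(t+1)$ vertices.

In each part, run Martinsson's process $\lceil32t/\log t\rceil$ times with $w_0:=(\log t)/(4t)$. All runs are independent, and each run uses one independent uniform random variable for each vertex of its part. Give each run its own color, and give each vertex the color of the first run that selects it, if there is one. This uses $O(st/\log t)=O(D/\log d)$ colors. By Theorem \ref{mart}, a run selects a given vertex of its part with probability at least $(\log t)/(16t)$. So each vertex remains uncolored with probability at most $e^{-2}<1/4$.

Let $B_v$ be the event that $v\in X$ has more than $D/2$ uncolored upper neighbors in $X$. The number of these neighbors is a sum of $s$ independent variables, one for each part, with values in $[0,t]$. Its mean is at most $D/4$. By Hoeffding's inequality,
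\[\mathbb P(B_v)\leq\exp\Bigl(-\frac{2(D/4)^2}{st^2}\Bigr)\leq\exp(-D^{3/4}/64).\]
Whether a run selects a vertex $u$ depends only on the variables at the vertices of increasing paths ending at $u$. Thus $B_v$ is determined by the variables within distance $\rho$ of $v$. It is therefore mutually independent of all but at most
\[(\Delta+1)^{2\rho}=\exp\bigl(O(D^{1/4}\log^2d)\bigr)\]
of the other events. Since $D\geq\sqrt d$ and $d$ is large, the Local Lemma gives an outcome in which no $B_v$ occurs. This proves \ref{halve}.
\end{proof}

Apply \ref{halve} with $D=8d,4d,2d,\ldots$, each time to the set of uncolored vertices and with new colors, until $D<\sqrt d$. This uses $O(d/\log d)$ colors in total. Each remaining vertex has fewer than $\sqrt d$ uncolored upper neighbors. So we can finish greedily, in order of decreasing level, with at most $\sqrt d+1$ further colors.
\end{proof}

We close by deducing Theorem \ref{main}, which we state again.

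\begin{theorem}
There is a constant $C$ such that, for every $k\geq2$, every graph $G\in\F_{2,k}$ satisfies $\chi(G)\leq\min\{6k+2,\ Ck/\log k\}$.
\end{theorem}

\begin{proof}
Theorem \ref{linear} gives $\chi(G)\leq6k+2$. So, by increasing $C$, we may assume that $k$ is large. Let $F$ be given by Theorem \ref{degree}. It is triangle-free and $3k$-degenerate, and its maximum degree is at most $(3k)^{15}$. By Lemma \ref{color},
\[\chi(G)\leq512\,\chi(F)=O(k/\log k).\qedhere\]
\end{proof}

Corollary \ref{cor1} follows, because $Ck/\log k\leq k+2$ for large $k$, and $36\sqrt k+8\leq k+2$ for $k\geq1400$.

\end{document}
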